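\documentclass[12pt,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Local and global gravitation in a Casimir cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much does the vacuum between two nearby mirrors know about the
expanding universe around them? Lamey and Obermair noticed that an energy
density built from the Hubble expansion is close to the Casimir stress at a
plate distance of $1\,$cm. We derive the actual dependence of the
electromagnetic Casimir stress on the expansion, for plates held at a fixed
radar distance $d$. The metric may be any smooth, initially static, plane-
and reflection-symmetric one, and the field need not be weak. We obtain the
energy density and the pressure on the midplane up to a remainder that is
proved to be $O(|\ln d|)$. Casimir's $d^{-4}$ law is followed by a $d^{-2}$
term, fixed by the local geometry, and by a $d^{-1}$ term that depends on the
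whole past expansion. This last term obeys an exact sum rule, which shows
that no local formula can replace it. After a finite epoch of expansion it
leaves a permanent positive energy, and an echo in the pressure that lasts
exactly as long, in conformal time, as the epoch itself.
\end{abstract}

\maketitle

\section{Introduction}

In flat spacetime the vacuum between two conducting plates a distance $d$
apart has the energy density $-\pi^2\hbar c/720d^4$ and the pressure
$-\pi^2\hbar c/240d^4$ \cite{casimir}. The equivalence principle suggests that
a narrow, freely falling cavity shows the same values anywhere in the
universe, apart from corrections set by the geometry at its position. A
quantum state, however, is extended and has a past. One would like to know
what the local corrections are, and at which order in $d$ a local description
fails.

Lamey and Obermair \cite{lo} proposed a link between the Casimir effect and
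global gravitation on the basis of a numerical agreement at one distance.
As they pointed out, their calculation gives no dependence on $d$. Here we
compute the Casimir stress in a class of metrics that contains those of their
form, and answer both questions. Section II reviews earlier work and defines
the cavity. Section III supplies the error estimates. The expansion in $d$,
Eqs.~(\ref{rho}) and (\ref{p}), is derived and evaluated in Section IV.
Section V proves that its $d^{-1}$ term records the history of the universe.
We put $\hbar=c=1$.

\section{Equivalence principle and cavities in free fall}

The metric of \cite{lo} is ${\rm diag}(-1-\phi,1-\phi,1-\phi,1-\phi)$, with a
potential $\phi(t)$ that decays with the Hubble expansion. This is a spatially
flat Friedmann metric with scale factor $a=\sqrt{1-\phi}$, so its energy
density is positive. The negative sign in \cite{lo} comes from reversing the
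contraction of the Riemann tensor without reversing the sign in the field
equations. The agreement in magnitude depends on the choice $d=1\,$cm.
A relation between expansion and Casimir stress therefore has to be derived
from the quantum field.

For plates that comove with a Friedmann universe, conformal invariance
reduces the electromagnetic problem to the flat one \cite{comoving}. Plates
held at a fixed distance are harder to treat, because their modes mix.
Wilson, Sorge and Fulling solved the rigid falling cavity in $1+1$ dimensions
\cite{wsf}. Sorge and Wilson considered a scalar field in $3+1$ dimensions,
but left out the tidal variation across the gap \cite{sw}. Moving conducting
plates in flat spacetime have been treated exactly for uniform velocity
\cite{bdr} and perturbatively for small displacements \cite{mmn}. A lasting
energy shift after a gravitational pulse has been found for scalar and Dirac
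fields \cite{memory}.

The form of the answer is suggested by the derivative expansion for gently
curved static mirrors \cite{de}, which gives local corrections of relative
order $d^2$. Fosco and Mazzitelli have explained that a gapless Neumann mode
adds nonlocal terms to that expansion \cite{fm}. The same mode is responsible
for our $d^{-1}$ term. What we add is a real-time calculation for the Maxwell
field, with tidal effects, with no expansion in the amplitude, and with a
bound on the error.

We consider
\begin{equation}
g=\Omega^2(-dt^2+dx^2)+r^2(dy_1^2+dy_2^2),\qquad \Omega(t,0)=1 .
\label{metric}
\end{equation}
Here $\Omega$ and $r$ are smooth positive functions of $t$ and of
$|x|\le d_0/2$, even in $x$ and independent of $t$ for $t\le0$. Infinite,
perfectly conducting plates lie at $x=\pm d/2$, with $d\le d_0$. The field
between them is in its ground state for $t\le0$. Observers at rest on the
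midplane $x=0$ fall freely, and $t$ is their proper time. A light signal sent
to either plate always returns after the time $d$, so the cavity is rigid in
the sense of radar distance.

Define $a(t)=r(t,0)$, $H=\dot a/a$ and
\begin{equation}
C=\frac{\Omega^2}{r^2}=\frac{1-\chi(t)x^2+O(x^4)}{a(t)^2}.
\label{C}
\end{equation}
The two-metric $C(-dt^2+dx^2)$ has Gaussian curvature $a^2(\chi-\dot H)$ at
$x=0$. Hence $\chi=\dot H-3\mathcal E$, where $\mathcal E$ is the $xx$
component of the electric Weyl tensor. A flat Friedmann metric, with cosmic
time $\tau(\eta)$ and comoving coordinate $z$, takes the form (\ref{metric})
under $t\pm x=\tau(\eta\pm z)$. In that case
\[
C=\frac{1}{a(t+x)\,a(t-x)},\qquad \chi=\dot H .
\]

The Maxwell Lagrangian density in (\ref{metric}) is
$\frac12(C^{-1}F_{tx}^2+F_{ti}^2-F_{xi}^2-CF_{12}^2)$. For a wave number $k$
along $y_1$, put $\psi=\sqrt2\,\varphi(t,x)\cos ky_1$, or the same with a
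sine. The two polarizations are $A_2=\psi$ and
$(F_{tx},F_{t1},F_{x1})=(-C\partial_1\psi,\partial_x\psi,\partial_t\psi)$.
Each gives a canonically normalized field with
\begin{equation}
\ddot\varphi+A\varphi=0,\qquad A=-\partial_x^2+V,\qquad V=k^2C .
\label{wave}
\end{equation}
The first obeys Dirichlet (D) and the second Neumann (N) conditions.

Fix the time of observation and scale the $y_i$ so that $a=1$ at that time.
The energy density $\rho$ and the normal pressure $p$ on the midplane are then
\begin{align}
\rho&=\int_0^\infty\frac{k\,dk}{2\pi}\sum_{D,N}\frac12
\langle\dot\varphi^2+(\partial_x\varphi)^2+k^2\varphi^2\rangle_{x=0},
\nonumber\\
\sigma\equiv\rho-p&=\int_0^\infty\frac{k\,dk}{2\pi}\sum_{D,N}
k^2\langle\varphi^2\rangle_{x=0}.
\label{obs}
\end{align}
Renormalization subtracts local terms, which do not depend on $d$. The
difference between two cavities with the same midplane is thus unambiguous,
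and we take it at each $k$. Any $d$-independent subtraction that makes
(\ref{obs}) converge gives $\rho$ and $p$ up to $d$-independent terms, which
are $O(1)$ as $d\to0$. Below, $c$ and $\gamma$ denote positive constants that
may depend on the metric and on the time of observation, but not on $d$ or on
any wave number or frequency.

\section{Gravitation and the adiabatic vacuum}

Let $\Gamma$ be the symmetrized equal-time covariance of
$(\varphi,\dot\varphi)$, and let $\mathcal O[\Gamma]$ be either integrand in
(\ref{obs}). Then
\[
\dot\Gamma=J\Gamma+\Gamma J^T,\qquad
J=\begin{pmatrix}0&1\\-A&0\end{pmatrix},\qquad
\Gamma(0)=\tfrac12{\rm diag}(A^{-1/2},A^{1/2}).
\]
We compare this with the separable problem, marked by a bar, whose potential
is $\bar V=k^2/a(t)^2$. The difference $W=V-\bar V$ and its time derivatives
are $O(k^2x^2)$, and $\partial_xW=O(k^2|x|)$. The aim of this section is to
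show that only the static, first-order effect of $W$ exceeds $O(|\ln d|)$.

\emph{Adiabatic terms.} We adapt the resolvent construction of adiabatic
projections \cite{adiabatic}. For real $\xi$ put $\kappa^2=\xi^2+k^2$,
$G=(\xi^2+A)^{-1}$ and
\begin{gather*}
R_0=(\xi-J)^{-1}=\begin{pmatrix}\xi G&G\\-AG&\xi G\end{pmatrix},\qquad
R_j=-R_0\dot R_{j-1},\\
\Gamma_j=\int\frac{d\xi}{2\pi}\,R_j\Sigma,\qquad
\Sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{gather*}
with symmetric limits of integration. The first term is the instantaneous
ground state,
\begin{equation}
\Gamma_0=\int\frac{d\xi}{2\pi}\,{\rm diag}(G,\,1-\xi^2G).
\label{G0}
\end{equation}
The formal series $R=\sum R_j$ is a right inverse of $\xi-J$ for the
associative product
$P\circ Q=\sum_n\partial_\xi^nP\,\partial_t^nQ/n!$, graded by the number of
time derivatives. Since $R_0$ is invertible, $R$ is also a left inverse.
Subtracting the two identities shows that $\dot R_{j-1}-[J,R_j]$ is the
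$\xi$-derivative of an expression that vanishes at infinity. With
$J\Sigma=-\Sigma J^T$ this gives $\dot\Gamma_{j-1}=J\Gamma_j+\Gamma_jJ^T$,
where $\Gamma_{-1}=0$. If $U$ is the propagator of (\ref{wave}), it follows
that
\begin{equation}
E\equiv\Gamma-\sum_{j\le N}\Gamma_j
=-\int_0^tU(t,s)\,\dot\Gamma_N(s)\,U(t,s)^T\,ds .
\label{duhamel}
\end{equation}
We choose $N=1$ for $k<1$ and $N=7$ for $k\ge1$, in some fixed unit of length.

We have $\dot R_0=R_0\dot JR_0$ and $R_0^2=-\partial_\xi R_0$, and the only
nonzero entry of $\dot J$ is $-\dot V$. Label rows and columns by
$\mu,\mu'\in\{0,1\}$. For $j\ge1$, each entry of $R_j\Sigma$ or
$\dot R_j\Sigma$ is therefore a finite linear combination of products
\begin{equation}
\partial_\xi^{\nu_0}(\xi^\mu G)\,(\partial_t^{i_1}V)\,
(\partial_\xi^{\nu_1}G)\cdots(\partial_t^{i_l}V)\,
\partial_\xi^{\nu_l}(\xi^{\mu'}G),
\label{word}
\end{equation}
with $l\ge1$ and $\nu_0+\dots+\nu_l=j$. Such a product has parity
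$(-1)^{j+\mu+\mu'}$ in $\xi$. Hence $\Gamma_j$ is off-diagonal for odd $j$ and
does not contribute to $\mathcal O$.

\emph{The remainder.} Let $\Lambda^2=1+k^2-\partial_x^2$ with the given
boundary condition, let $\mathcal H^s$ have the norm $\|\Lambda^s\cdot\|$, and
put $X=\mathcal H^{7/4}\oplus\mathcal H^{3/4}$. Covariances are normed as maps
$X^*\to X$. The eigenfunctions of $\Lambda$ are sines and cosines of amplitude
at most $\sqrt{2/d}$, and $\sum_n(1+n^2\pi^2/d^2)^{-3/4}\le c$. Therefore
\begin{equation}
|\mathcal O[E-\bar E]|\le c\,d^{-1}\|E-\bar E\| .
\label{trace}
\end{equation}

The propagators are uniformly bounded on $X$. For $k\ge1$ the energies
$\|A^{1/2}\varphi\|^2+\|\dot\varphi\|^2$ and
$\|A\varphi\|^2+\|A^{1/2}\dot\varphi\|^2$ have bounded logarithmic
derivatives, since $\|\dot V\|\le c\inf{\rm spec}\,A$. They are uniformly
equivalent to the squared norms of $\mathcal H^1\oplus\mathcal H^0$ and
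$\mathcal H^2\oplus\mathcal H^1$, and we interpolate. For $k<1$, $J$ is a
uniformly bounded perturbation of the generator with $A=\Lambda^2$, whose
evolution is unitary. Multiplication by $W$ has norm at most $ckd$ from
$\mathcal H^{s+1}$ to $\mathcal H^s$ for $s=0,1$, and hence for $s=3/4$.
Duhamel's formula then gives $\|U-\bar U\|\le ckd$.

For $0\le s\le2$ we have $\|\Lambda^sG\|\le c\kappa^{s-2}$ if $\kappa\ge1$,
and $\|\Lambda^sG\|\le c\kappa^{-2}$ if $\kappa\le1$. Each $\partial_\xi$
contributes a factor $\kappa^{-1}$. So (\ref{word}) has norm at most
$ck^2\kappa^{-j-1/2}$ for $\kappa\ge1$. For $\kappa\le1$, the off-diagonal
products with $j=1$ have norm at most $ck^2\kappa^{-4}$. Integration over
$\xi$ yields
\[
\|\dot\Gamma_N\|\le c\,\epsilon(k),\qquad
\epsilon(k)=\begin{cases}k^{-1},&k<1,\\ k^{-9/2},&k\ge1.\end{cases}
\]
The difference between a product (\ref{word}) and its barred version gains a
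factor $d^2$, because $G-\bar G=-GW\bar G$ and
$\|\partial_t^iW\|_\infty\le ck^2d^2$. From (\ref{duhamel}) we get
$\|E-\bar E\|\le cd(1+k)\epsilon(k)$, and from (\ref{trace})
\begin{equation}
\int_0^\infty k\,dk\,|\mathcal O[E-\bar E]|\le c .
\label{Ebound}
\end{equation}

\emph{The subtracted adiabatic terms.} Extend $C$ to all real $x$, with
bounded derivatives and between two positive constants. Let $G^\infty$ and
$\Gamma_j^\infty$ be the quantities defined above, now on the whole line. As
the $d$-independent subtraction in (\ref{obs}) we use
$\sum_{j\le N}\Gamma_j^\infty$, and likewise for the barred problem.

Consider a chain $GW_1G\cdots W_lG$, in which any $G$ may carry a bar. Suppose
that $|W_i(x)|\le c\kappa^2|x|^{n_i}$ and $n=\sum n_i\ge1$. If $K$ is its
kernel on the interval minus its kernel on the line, then
\begin{equation}
\kappa^2|K(0,0)|+|\partial_x\partial_{x'}K(0,0)|
\le c\,\kappa^{1-n}e^{-\gamma\kappa d}.
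\label{chain}
\end{equation}
To prove this, measure lengths in units of $1/\kappa$. The interval then has
length $u=\kappa d$, and $\xi^2+V$ lies between two positive constants. By the
maximum principle and the differential equation, $G^\infty(x,x')$ and its
first derivatives are $O(e^{-\lambda|x-x'|})$ for some fixed $\lambda>0$.

For $u\le1$ the chain on the line is thus $O(1)$. On the interval,
$G(0,\cdot)$ and $\partial_xG(0,\cdot)$ have squared $L^2$ norm $O(1/u)$, and
$\|W_i\|_\infty\le cu^{n_i}$. That chain is therefore $O(u^{n-1})=O(1)$.

For $u\ge1$, the function $G-G^\infty$ solves the homogeneous equation, with
boundary data given by $G^\infty$. By the same principle, it and its first
derivatives are
$O(\sum_\pm e^{-\lambda|x\mp u/2|-\lambda|x'\mp u/2|})$. Every term of $K$
contains such a factor, or else an integration point outside the interval. It
is thus an integral over closed paths from the origin that reach a plate.
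A path of length $L\ge u$ has weight $O(L^ne^{-\lambda L})$. Half of the
exponent makes the integral converge and the other half gives
$e^{-\lambda u/2}$. This proves (\ref{chain}).

For $j=2,4,6$, the difference between the true and the barred products
(\ref{word}) consists of chains with $n=2$. Its contribution to
$\mathcal O$ has a $\xi$-integrand bounded by
$c\kappa^{-1-j}e^{-\gamma\kappa d}$. These terms occur only for $\kappa\ge1$,
and the measure $k\,dk\,d\xi$ reduces to $2\kappa^2d\kappa$, so they give
$O(|\ln d|)$. For $j=0$ we use (\ref{C}) to write
\begin{equation}
G-\bar G=k^2\chi\,\bar Gx^2\bar G
-\bar G(W+k^2\chi x^2)\bar G+\bar GWGW\bar G .
\label{born}
\end{equation}
The last two chains have $n=4$ and give $O(|\ln d|)$ from $\kappa\ge1$. For
$\kappa\le1$ their sum is the difference of two chains with $n=2$ and gives
$O(1)$. Together with (\ref{Ebound}), this shows that the true and the
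separable stress differ by the first term of (\ref{born}), up to
$O(|\ln d|)$.

\section{Casimir stress and local curvature}

\emph{The tidal term.} Put $\theta=\kappa(d/2-|x'|)$ and $u=\kappa d$. Then
\[
\bar G_D(0,x')=\frac{\sinh\theta}{2\kappa\cosh(u/2)},\qquad
\bar G_N(0,x')=\frac{\cosh\theta}{2\kappa\sinh(u/2)},
\]
\[
|\partial_x\bar G_D(0,x')|=\frac{\sinh\theta}{2\sinh(u/2)},\qquad
|\partial_x\bar G_N(0,x')|=\frac{\cosh\theta}{2\cosh(u/2)} .
\]
The integrals of $x'^2\cosh^2\theta$ and $x'^2\sinh^2\theta$ over the gap are
$\kappa^{-3}[(\sinh u-u)/4\pm u^3/24]$. The subtracted kernel of
$\bar Gx^2\bar G$, summed over D and N, therefore satisfies
\[
K(0,0)=\frac{f_1+f_2}{4\kappa^5},\qquad
\partial_x\partial_{x'}K(0,0)=\frac{f_1-f_2}{4\kappa^3},
\]
\[
f_1=\coth u-1-\frac{u\cosh u}{\sinh^2u},\qquad
f_2=\frac{u^3}{6\sinh^2u}.
\]
By (\ref{obs}) and (\ref{G0}), the shifts of $\rho$ and $\sigma$ are the
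integrals of $\frac12\chi k^2[(k^2-\xi^2)K+\partial_x\partial_{x'}K]$ and of
$\chi k^4K$, with measure $d^3\kappa/(2\pi)^3$. The angular averages of $k^2$,
$k^4$ and $k^2\xi^2$ are $\frac23\kappa^2$, $\frac8{15}\kappa^4$ and
$\frac2{15}\kappa^4$. Also $\int_0^\infty uf_1\,du=\pi^2/12-\pi^2/2$ and
$\int_0^\infty uf_2\,du=\pi^4/180$. Hence
\begin{align}
\delta\rho&=\frac{\chi}{60\pi^2d^2}\int_0^\infty u(4f_1-f_2)\,du
=-\Big(\frac1{36}+\frac{\pi^2}{10800}\Big)\frac{\chi}{d^2},\nonumber\\
\delta\sigma&=\frac{\chi}{15\pi^2d^2}\int_0^\infty u(f_1+f_2)\,du
=-\Big(\frac1{36}-\frac{\pi^2}{2700}\Big)\frac{\chi}{d^2}.
\label{tidal}
\end{align}

\emph{The separable problem.} Its modes obey $\ddot v+\omega^2v=0$, with
$\omega^2=q^2+k^2/a^2$ and $q=n\pi/d$. Let $F(k,q)$ stand for
$\frac12(|\dot v|^2+\omega^2|v|^2)$ in the case of $\rho$, and for $k^2|v|^2$
in the case of $\sigma$. Sines and cosines combine, so that the sum over D and
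N is $d^{-1}\sum_{n\in\mathbb Z}F$. On the line it is $\int F\,dq/\pi$. We
write $\Delta F$ for the sum minus the integral.

Let $F_j$ be the part of $F$ that comes from $\bar\Gamma_j$. Applied to one
oscillator in its energy norm, (\ref{duhamel}) and (\ref{word}) give
\begin{equation}
\Big|F-\sum_{j\le N}F_j\Big|\le c\,k^2\omega^{-N-1}.
\label{osc}
\end{equation}
The total contribution of these errors with $n\neq0$ is $O(d)$. For even
$j\ge2$, $F_j$ is a combination of the functions $k^{2i}\omega^{1-j-2i}$ with
$i\ge1$. They decrease with $|q|$, so comparing sum and integral gives
\[
|\Delta F_j-F_j(k,0)/d|\le c\,k^{2-j}\min\big(1,(kd)^{-1}\big).
\]
Against $k\,dk$ this integrates to $O(|\ln d|)$ for $j=4,6$ and $k\ge1$, and
to $O(1)$ for $j=2$ and $k<1$. The separable stress is therefore
\begin{equation}
\int_0^\infty\frac{k\,dk}{2\pi}\Big[\Delta F_0+\Delta F_2
+\frac{(F-F_0-F_2)(k,0)}{d}\Big]+O(|\ln d|).
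\label{sep}
\end{equation}
The last numerator is $O(k^{-3})$ at large $k$, so its integral converges.

The term $\Delta F_0$ gives the flat Casimir values. By (\ref{osc}) the $F_j$
are the terms of the asymptotic expansion of $F$, that is, the WKB terms.
These follow from $|v|^2=1/2\varpi$ and
$|\dot v|^2=\varpi/2+\dot\varpi^2/8\varpi^3$, with
$\varpi=\omega+3\dot\omega^2/8\omega^3-\ddot\omega/4\omega^2+\cdots$. One
finds
\[
F_2^\rho=\frac{H^2k^4}{16\omega^5},\qquad
F_2^\sigma=\frac{(2H^2-\dot H)k^4}{8\omega^5}-\frac{5H^2k^6}{16\omega^7}.
\]
Put $I_i=\int\frac{k\,dk}{2\pi}\Delta(k^{2i}\omega^{-2i-1})$. From
$\omega^{-1}=\int\frac{d\xi}{\pi}(\kappa^2+q^2)^{-1}$ and
$\Delta(\kappa^2+q^2)^{-1}=(\coth\kappa d-1)/\kappa$ we get $I_0=1/(12d^2)$.
Integration by parts gives $I_i=\frac{2i}{2i-1}I_{i-1}$, so that
$I_2=2/(9d^2)$ and $I_3=4/(15d^2)$. Thus $\Delta F_2$ contributes
$H^2/(72d^2)$ to $\rho$ and $-(H^2+\dot H)/(36d^2)$ to $\sigma$.

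The last term of (\ref{sep}) belongs to the gapless mode $q=0$, whose electric
field is normal to the plates. Let a prime denote the derivative with respect
to $\eta=\int_0^tdt/a$, and drop the normalization $a=1$. Write
$v=\sqrt{a/2k}\,(\alpha+\beta)$ and $\dot v=-i\sqrt{k/2a}\,(\alpha-\beta)$.
The mode equation becomes
\begin{equation}
\alpha'=-ik\alpha+w\beta,\qquad\beta'=ik\beta+w\alpha,\qquad
w=-\frac{a'}{2a}=-\frac{\dot a}{2},
\label{zs}
\end{equation}
with $\alpha(0)=1$ and $\beta(0)=0$. Its contributions to $\rho$ and $p$ are
$\rho_1/d$ and $p_1/d$, where
\begin{align}
\rho_1&=\frac1{2\pi a^3}\int_0^\infty
\Big(k^2|\beta|^2-\frac{w^2}4\Big)dk,\label{rho1}\\
p_1&=-\frac1{2\pi a^3}\int_0^\infty
\Big(k^2\,{\rm Re}(\alpha\beta^*)-\frac{w'}4\Big)dk .\label{p1}
\end{align}

\emph{The result.} Adding (\ref{tidal}) to (\ref{sep}), we have shown that for
every metric (\ref{metric}) and every fixed time, as $d\to0$,
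\begin{align}
\rho&=-\frac{\pi^2}{720d^4}
+\frac1{d^2}\Big[\frac{H^2}{72}
-\Big(\frac1{36}+\frac{\pi^2}{10800}\Big)\chi\Big]
+\frac{\rho_1}{d}+O(|\ln d|),\label{rho}\\
p&=-\frac{\pi^2}{240d^4}
+\frac1{d^2}\Big[\frac{H^2}{24}+\frac{\dot H}{36}
-\frac{\pi^2}{2160}\chi\Big]
+\frac{p_1}{d}+O(|\ln d|),\label{p}
\end{align}
with $\chi=\dot H-3\mathcal E$. No displayed coefficient depends on the
renormalization scheme.

In a flat Friedmann universe with energy density $\varepsilon$ and pressure
$P$, Einstein's equations give $H^2=8\pi G_N\varepsilon/3$ and
$\dot H=-4\pi G_N(\varepsilon+P)$. The $d^{-2}$ term of (\ref{rho}) becomes
\begin{equation}
\frac{\pi}{27}\,\frac{\ell_P^2}{d^2}
\Big[\varepsilon+\Big(3+\frac{\pi^2}{100}\Big)(\varepsilon+P)\Big],
\qquad \ell_P^2=2.6\times10^{-66}\,{\rm cm}^2 .
\label{link}
\end{equation}
This is the relation between gravitational and Casimir energy density that
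replaces the numerical agreement of \cite{lo}. Take the values used there:
$H_0^{-1}=1.3\times10^{28}\,$cm, $|\phi|=3\times10^{-5}$ and $d=1\,$cm. The
Hubble expansion then changes $\rho$ by a fraction of order
$(H_0d)^2\approx6\times10^{-57}$. In the metric of \cite{lo} the fraction is
of order $|\phi|(H_0d)^2\approx2\times10^{-61}$. A constant potential has no
effect.

\section{Casimir stress and global history}

The coefficients $\rho_1$ and $p_1$ depend on the function $a$ alone. The
system (\ref{zs}) is of Zakharov--Shabat type, and we apply the method of trace
formulas \cite{zf} to it at a finite time.

Put $\tilde\alpha=e^{ik\eta}\alpha$ and $\tilde\beta=e^{-ik\eta}\beta$. These
are entire functions of $k$, and (\ref{zs}) gives
\begin{equation}
\big(|\tilde\alpha|^2-|e^{ik\eta}\beta|^2\big)'
=4\,{\rm Im}\,k\;|e^{ik\eta}\beta|^2 .
\label{flux}
\end{equation}
For real $k$ this says that $|\alpha|^2=1+|\beta|^2$. For ${\rm Im}\,k>0$ it
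gives $|\tilde\alpha|\ge1$, with equality only if $w$ has vanished up to the
time $\eta$. It also shows that $\zeta=\beta/\alpha$ obeys $|\zeta|<1$ for
${\rm Im}\,k\ge0$.

From $\zeta'=2ik\zeta+w(1-\zeta^2)$ we obtain
\[
\zeta=-\frac{w}{2ik}-\frac{w'}{(2ik)^2}+\frac{w^3-w''}{(2ik)^3}+O(k^{-4}).
\]
This holds uniformly in the closed upper half-plane. Indeed, the difference
between $\zeta$ and its formal series through order $k^{-4}$ starts at zero.
It obeys a linear equation with a source $O(k^{-4})$ and a coefficient whose
real part is bounded above. Since $(\ln\tilde\alpha)'=w\zeta$, it follows that
\[
k^2\ln\tilde\alpha+\frac{k}{2i}\int_0^\eta w^2\,d\eta-\frac{w^2}{8}
=\frac{iQ}{8k}+O(k^{-2}),\qquad
Q=\int_0^\eta(w'^2+w^4)\,d\eta-ww' .
\]
The left side is analytic in the upper half-plane. Closing the contour shows
that its integral over the real axis, with symmetric limits, is $\pi Q/8$. The
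real part of this statement is
$\int_0^\infty[k^2\ln(1+|\beta|^2)-w^2/4]\,dk=\pi Q/8$. Inserting it in
(\ref{rho1}) gives the exact sum rule
\begin{equation}
\rho_1=\frac{Q}{16a^3}+\frac1{2\pi a^3}\int_0^\infty
k^2\big[|\beta|^2-\ln(1+|\beta|^2)\big]dk .
\label{sumrule}
\end{equation}
The last integrand is nonnegative. In terms of proper time, therefore,
\begin{equation}
\rho_1\ \ge\ \frac1{256a^3}\int_0^t
\Big(4a\ddot a^2+\frac{\dot a^4}{a}\Big)dt-\frac{\dot a\ddot a}{64a^2}
\label{bound}
\end{equation}
at all times. The term omitted is of fourth order in $w$, so the bound is
asymptotically exact for weak fields.

A small, rapid oscillation of $a$ during any interval of the past makes the
right side of (\ref{bound}) as large as we please, without changing the
present geometry. Hence \emph{no local formula can give the Casimir energy
density at order $d^{-1}$}, whereas (\ref{rho}) is local at all more singular
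orders. If $a$ varies for a while and then stays constant, $\rho_1$ stays at a
strictly positive value. If $a\propto t^n$ at late times, with $0<n<1$, then
$\rho_1/H^3$ grows without bound.

The pressure has a memory of a different kind. Suppose that $[0,T]$, with
$T>0$, is the smallest interval of conformal time that contains the support of
$w$, after a shift of the origin. Iterating (\ref{zs}) gives phases that are
alternating sums of ordered times. For $\eta\ge T$ we thus have
\[
\tilde\alpha=1+\int_0^Tf(s)e^{2iks}ds,\qquad
\tilde\beta=\int_0^Tb(s)e^{-2iks}ds ,
\]
with real bounded $f$ and $b$, extended by zero. Fourier inversion of
(\ref{p1}) yields
\begin{equation}
p_1(\eta)=\frac{(f*b)''(\eta)}{16a^3},\qquad\eta>T .
\label{echo}
\end{equation}
This vanishes for $\eta\ge2T$.

It does not stop earlier. To show this we use a Liouville argument of a kind
familiar in inverse spectral theory \cite{bennewitz}. Suppose that $b=0$ on
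$(s,T]$ for some $s\in(0,T)$. Let the indices 1 and 2 mark the coefficients
produced by the restrictions of $w$ to $[0,s]$ and $[s,T]$. The transfer
matrices have determinant one, so
$\tilde\alpha_2\tilde\beta-\tilde\beta_2\tilde\alpha=\tilde\beta_1$. Since
$|\tilde\alpha|\ge1$, the entire function $e^{2iks}\tilde\beta_2$ is bounded
in the upper half-plane. It is bounded in the lower one as well, because $b_2$
is supported in $[s,T]$. It tends to zero along the real axis, and so it
vanishes. Then $|\tilde\alpha_2|=1$ on the real axis, and
$|\tilde\alpha_2|\le1$ above it by the maximum principle. By (\ref{flux}) this
forces $w=0$ on $[s,T]$, a contradiction.

Replacing $w(\eta)$ by $w(T-\eta)$ replaces $b(s)$ by $b(T-s)$. Hence the
support of $b$ reaches both $0$ and $T$. We now use Titchmarsh's theorem
\cite{titchmarsh}: for compactly supported distributions, the convex hull of
the support of a convolution is the sum of the convex hulls of the supports.
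Applied to $|\tilde\alpha|^2=1+|\tilde\beta|^2$, it shows that the support of
$f$ reaches $T$. Applied to (\ref{echo}), it gives
\begin{equation}
\sup\,{\rm supp}\,p_1=2T .
\end{equation}
In the Friedmann case the cavity is by then at rest in flat spacetime. Its
pressure nevertheless deviates from Casimir's at order $d^{-1}$, and the
deviation ends exactly a conformal time $T$ after the expansion.

Two known limits serve as checks. To lowest order, (\ref{zs}) gives
$|\beta|^2=|\int we^{-2ik\eta}d\eta|^2$. This is the photon number that
\cite{mmn} finds in the gapless mode of a flat cavity of width $d/a$. In
eternal de Sitter space, which has no static past, the plates are conformally
equivalent to uniformly moving mirrors. Their image sum \cite{bdr} translates
into
\[
p=3\rho=-\frac{3H^4}{8\pi^2}\sum_{n\ge1}\frac1{\sinh^4nHd}
=-\frac{\pi^2}{240d^4}+\frac{H^2}{24d^2}-\frac{H^3}{4\pi^2d}+O(1),
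\]
apart from $d$-independent terms. The $d^{-2}$ terms agree with (\ref{rho})
and (\ref{p}). The value $\rho_1=-H^3/12\pi^2\approx-0.0084H^3$ lies just above
$-7H^3/768\approx-0.0091H^3$, the bound (\ref{bound}) with the integral
extended to $t=-\infty$.

\section{Conclusion}

The gravitational environment enters the Casimir stress in two steps. The
present geometry appears at order $d^{-2}$, and the past expansion at order
$d^{-1}$. These results concern the midplane of an ideal cavity prepared in a
static past. The $d^{-1}$ term is carried by wavelengths along the plates that
are comparable to the time scale of the expansion, and we make no claim about
it for smaller plates. For the present Hubble rate the local correction lies
far below any measurement. Planck's constant is an input throughout: gravitation
does not account for the Casimir energy, but corrects it by the amounts given
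in (\ref{rho}) and (\ref{p}).

\end{document}
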